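\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\edge}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\begin{document}

\title[Restriction of Brauer algebra simple modules]{On the restriction of
Brauer algebra simple modules over an arbitrary field}
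\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on the restriction of simple modules from the Brauer
algebra $B_n(\delta)$ to $B_{n-1}(\delta)$. Both hold over every field and for
every $\delta$. The first is a modular branching rule: the head and socle of
the restriction are multiplicity free, and are given by an explicit subgraph of
Kleshchev's branching graph for the symmetric groups. The second is a
combinatorial criterion for the restriction to be semisimple.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Brauer algebra governs the decomposition of tensor space under an
orthogonal or symplectic group, as the symmetric group does under the general
linear group. Fix a field $\kk$ of characteristic $p\geq 0$ and an element
$\delta\in\kk$. The algebra $B_n(\delta)$ has a basis of diagrams, each of
which pairs off $2n$ vertices placed in two equal rows. Diagrams are multiplied
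by stacking, and each closed loop is replaced by a factor $\delta$. The
permutation diagrams span a copy of the group algebra $\kk\Sigma_n$, and the
other diagrams span an ideal.

The simple $\kk\Sigma_n$-modules $D^\lambda$ are labelled by the $p$-regular
partitions of $n$ (all partitions if $p=0$). By \cite{GL}, the simple
$B_n(\delta)$-modules $L_n(\lambda)$ are labelled by the set $\Lambda_n$ of
$p$-regular partitions of $n,n-2,n-4,\dots$, from which $\emptyset$ is omitted
if $\delta=0$ and $n>0$. When $|\lambda|=n$ we have $L_n(\lambda)=D^\lambda$.

\subsection{}
Let $\res_n$ denote restriction along the usual inclusion
$B_{n-1}(\delta)\subset B_n(\delta)$. For $\kk=\CC$, De Visscher and Martin
\cite[Section 4]{DM} found the structure of $\res_nL_n(\lambda)$. They showed
that each non-zero block component has a simple head and socle, identified
these, and listed the other composition factors. Their proof uses the
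decomposition numbers computed in \cite{M}, and these numbers are not known in
positive characteristic. For symmetric groups, Kleshchev's branching rule gives
the head and socle of the restriction of $D^\lambda$ in every characteristic
without them. It is encoded by a graph $\calK$ on $p$-regular partitions, with
edges $\lambda\edge{i}\mu$, and by integers $\varepsilon_i(\lambda)$ and
$\varphi_i(\lambda)$ read off from the Young diagram.

Our first aim is to prove the corresponding rule for the Brauer algebra, with
no hypothesis on $\kk$ or $\delta$. We define a subgraph $\calK_\delta$ of
$\calK$ and show in Theorem \ref{main} that, for $|\lambda|<n$,
\[
\soc\res_nL_n(\lambda)\;\cong\;\hd\res_nL_n(\lambda)\;\cong\;
\bigoplus_{\mu\text{ adjacent to }\lambda\text{ in }\calK_\delta}L_{n-1}(\mu).
\]
Put $\ib=1-\delta-i$. Unless $p=2$ and $\delta=0$, an edge
$\lambda\edge{i}\mu$ belongs to $\calK_\delta$ exactly when
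\[
\begin{cases}
\varphi_i(\mu)\text{ is even} & \text{if }\ib=i,\\
\varphi_\ib(\mu)\leq\varphi_i(\mu)+1 & \text{if }\ib=i-1,\\
\varphi_\ib(\mu)\leq\varphi_i(\mu) & \text{otherwise.}
\end{cases}
\]
For $p=2$ and $\delta=0$ the rule is of a different kind: along certain chains
in $\calK$, the edges are alternately kept and deleted.

Our second aim is to decide when $\res_nL_n(\lambda)$ is semisimple, so that
the formula above gives the whole restriction. This is done in Theorem
\ref{semisimple}, again for all $\kk$ and $\delta$. We do not determine all the
composition factors in the non-semisimple case. For $p>0$ and $|\lambda|=n$
that is an open problem about symmetric groups.

\subsection{}
Rui and Song \cite{RS} related restriction for the Brauer category to a
symmetric pair. In characteristic different from $2$, Brundan, Savage and
Webster \cite{BSW} have recently shown that actions of the affine Brauer
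category give categorical actions of $\imath$quantum groups; see also
\cite{GRS,GRSW}. This connection suggests that the branching graph should be an
$\imath$crystal in the sense of Watanabe \cite{W}, and his theory guided the
form of the three conditions above. When $\ib\notin\{i,i\pm1\}$ the condition
is the tensor product rule for crystals. That rule was established for tensor
product categorifications in \cite{LW}, and governs the oriented analogue of
our problem \cite{B}. We know of no earlier determination of the branching
graph of the Brauer algebras in positive characteristic. The case $p=2$,
$\delta=0$ lies outside the hypotheses of both \cite{BSW} and \cite{W}.

Our proofs do not use these theories. We reduce the problem to the kernel of
one operator on a module induced from $\Sigma_m$ to $\Sigma_{m+2}$, and study
this kernel using Kleshchev's theorem.

\subsection{Structure of the paper.}
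Section 2 recalls what we need about symmetric groups and defines
$\calK_\delta$. Section 3 carries out the reduction, by means of the Brauer
category. In Section 4 we analyse the resulting kernel in three cases,
according to the relative position of $i$ and $\ib$. The two theorems are
deduced in Section 5.

\section{Symmetric groups and branching graphs}

From now on all partitions are $p$-regular. For a statement $S$ we put $[S]=1$
if $S$ is true and $[S]=0$ otherwise.

\subsection{The Kleshchev graph.}
The residue of the box in row $k$ and column $l$ of a Young diagram is
$l-k\in\kk$. Fix $i\in\kk$ and a partition $\lambda$. Read the addable and
removable boxes of residue $i$ from bottom left to top right, writing $+$ for
an addable box and $-$ for a removable one. Cancel adjacent pairs $-+$ until
none is left. There remain $\varphi_i(\lambda)$ signs $+$ followed by
$\varepsilon_i(\lambda)$ signs $-$. (Both numbers vanish if $i$ is not the
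image of an integer.) If $\varphi_i(\lambda)>0$, adding the box of the last
remaining $+$ gives a partition $\tf_i\lambda$. If $\varepsilon_i(\lambda)>0$,
removing the box of the first remaining $-$ gives $\te_i\lambda$.

The graph $\calK$ has an edge $\lambda\edge{i}\mu$ whenever
$\mu=\tf_i\lambda$, or equivalently $\lambda=\te_i\mu$. We ignore orientation
when speaking of adjacent vertices. Along such an edge we have
$\varphi_i(\mu)=\varphi_i(\lambda)-1$. For $j\neq i$, counting addable and
removable boxes gives
\begin{equation}\label{weight}
\varphi_j(\mu)-\varepsilon_j(\mu)=\varphi_j(\lambda)-\varepsilon_j(\lambda)
+[j=i+1]+[j=i-1].
\end{equation}

\subsection{Induced modules.}
Write $E$ and $F$ for restriction and induction between consecutive symmetric
groups. For a $\kk\Sigma_m$-module $D$ we have
$F^rD=\kk\Sigma_{m+r}\otimes_{\kk\Sigma_m}D$. Let $x_k$ and $s_k$ be the
endomorphisms of $F^rD$ which multiply the first factor on the right by
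$\sum_{l<m+k}(l,m+k)$ and by $(m+k,m+k+1)$ respectively. They are natural in
$D$. The $x_k$ commute, the $s_k$ satisfy the Coxeter relations, $s_k$ commutes
with $x_l$ for $l\neq k,k+1$, and
\begin{equation}\label{hecke}
x_{k+1}s_k=s_kx_k+1.
\end{equation}
We write $x=x_1$ on $FD$ and $s=s_1$ on $F^2D$. For a polynomial
$f=f(x_1,x_2)$ we get
\begin{equation}\label{demazure}
sf=f^ss-\partial f,\qquad\text{where}\quad f^s=f(x_2,x_1),\quad
\partial f=\frac{f-f^s}{x_1-x_2}.
\end{equation}
In particular, symmetric polynomials commute with $s$. Since $s$ permutes the
cosets of $\Sigma_m$ freely, its fixed space is $(1+s)F^2D$.

Let $\pr:FD\to D$ be the projection onto $1\otimes D$ along the other cosets.
It is $\Sigma_m$-linear and natural in $D$, and it kills no non-zero submodule
of $FD$. Let $F_iD$ be the generalised $i$-eigenspace of $x$, and write $y$ for
the endomorphism $x-i$ of $F_iD$.

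We use the following form of Kleshchev's theorem; see
\cite[Theorems 11.2.7 and 11.2.8]{K} and, for the generator of the endomorphism
algebra, \cite[Proposition 5.20]{CR}.

\begin{thm}\label{kleshchev}
(i) The space $\Hom(D^\lambda,ED^\mu)$ has dimension $1$ if there is an edge
$\lambda\to\mu$ in $\calK$, and is zero otherwise. The module $ED^\mu$ is
semisimple if and only if $\varepsilon_i(\mu)\leq1$ for all $i$.

\noindent
(ii) Let $a=\varphi_i(\lambda)$. If $a=0$ then $F_iD^\lambda=0$. Otherwise the
head and socle of $F_iD^\lambda$ are both isomorphic to $D^{\tf_i\lambda}$,
this composition factor occurs $a$ times, and the endomorphism algebra is
$\kk[y]/(y^a)$. The non-zero modules $F_iD^\lambda$ lie in distinct blocks.
\end{thm}

Thus every endomorphism of $FD^\lambda$ is a polynomial in $x$. For an edge
$\lambda\edge{i}\mu$ with $a=\varphi_i(\lambda)$, choose a surjection
$\pi:FD^\lambda\to D^\mu$ and an embedding $\iota:D^\mu\to FD^\lambda$. The
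non-zero endomorphism $\iota\pi$ of $F_iD^\lambda$ is killed by $y$, so after
rescaling it equals $y^{a-1}$. Hence the image of $y^{a-1}$ is the socle, and
its kernel is the unique maximal submodule. We put
\[
\Pi=F(\pi):F^2D^\lambda\longrightarrow FD^\mu .
\]

\begin{lem}\label{basic}
Keep this notation.

\noindent
(i) For a submodule $S\subseteq F_iD^\lambda$, the multiplicity $[S:D^\mu]$ is
the least $t\geq0$ with $y^tS=0$.

\noindent
(ii) The map $\Pi s$ is injective on the subspace $1\otimes FD^\lambda$ of
$F^2D^\lambda$.
\end{lem}

\begin{proof}
(i) Let $P$ be the projective cover of $D^\mu$. The space
$\Hom(P,F_iD^\lambda)$ has dimension $a$, so it is freely generated over
$\kk[y]/(y^a)$ by a surjection $\psi$. The image of $f(y)\psi$ depends only on
the order of vanishing of $f$ at $0$. Therefore
$\Hom(P,S)=y^{a-t}\kk[y]\psi$, where $t=[S:D^\mu]$. As the socle is $D^\mu$, we
have $y^rS=0$ if and only if $\Hom(P,y^rS)=y^r\Hom(P,S)$ vanishes, that is,
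$r\geq t$.

(ii) Let $m=|\lambda|$ and $\sigma=(m+1,m+2)$. For $g\in\Sigma_{m+1}$ and
$v\in D^\lambda$ we have $\Pi s(g\otimes v)=g\sigma\otimes\pi(1\otimes v)$. The
map $v\mapsto\pi(1\otimes v)$ is injective, and distinct cosets $g\Sigma_m$
give distinct cosets $g\sigma\Sigma_{m+1}$.
\end{proof}

\subsection{The graph $\calK_\delta$.}
Recall that $\ib=1-\delta-i$. We call the case $p=2$, $\delta=0$
\emph{exceptional}. In all other cases we put, for $i\in\kk$,
\[
\gamma_i(\lambda)=
\begin{cases}
[\,\varphi_i(\lambda)\text{ is odd}\,] & \text{if }\ib=i,\\
\max\{0,\ \varphi_\ib(\lambda)-\varphi_i(\lambda)-[\ib=i-1]\}
& \text{if }\ib\neq i.
\end{cases}
\]
In the exceptional case, $i\mapsto\ib$ exchanges the residues $0$ and $1$. We
then define the \emph{slope} of an edge $\lambda\edge{i}\mu$ to be
$\varphi_\ib(\mu)-\varphi_\ib(\lambda)$. It is $0$, $1$ or $2$, by Lemma
\ref{theta} below. If it is $1$, then $\varepsilon_\ib(\lambda)>0$ by
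\eqref{weight}, so the edge has a \emph{predecessor}
$\te_\ib\lambda\edge{\ib}\lambda$.

\begin{defn}\label{graph}
The graph $\calK_\delta$ has the same vertices as $\calK$, and the following
edges.

\noindent
(i) Outside the exceptional case, an edge $\lambda\edge{i}\mu$ of $\calK$
belongs to $\calK_\delta$ if and only if $\gamma_i(\mu)=0$.

\noindent
(ii) In the exceptional case, the edges of slope $0$ belong to $\calK_\delta$
and those of slope $2$ do not. An edge of slope $1$ belongs to $\calK_\delta$
if and only if its predecessor does not.
\end{defn}

\begin{example}
(i) Let $\kk=\CC$. Then $\calK$ is the Young graph, and $\lambda\edge{i}\mu$ is
deleted exactly when $\ib\neq i-1$ and $\mu$ has an addable box of residue
$\ib$. These are the edges $\lambda^-\to\lambda'$ in the notation of
\cite[Section 4]{DM}.

\noindent
(ii) In the exceptional case, the edge $\emptyset\to(1)$ has slope $2$, and
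$(m)\to(m+1)$ has slope $1$ for every $m\geq1$. So $(m)\to(m+1)$ belongs to
$\calK_0$ exactly when $m$ is odd.
\end{example}

\section{The Brauer category and reduction to symmetric groups}

\subsection{Modules for the Brauer category.}
The framework in this subsection is standard; see \cite{RS,SS}. The Brauer
category $\calB$ has objects $0,1,2,\dots$. The space $\Hom(m,n)$ has a basis
of diagrams with $m$ source and $n$ target vertices, and
$\Hom(n,n)=B_n(\delta)$. A \emph{cap} joins two source vertices and a
\emph{cup} joins two target vertices. Let $\cup_m:m\to m+2$ and
$\cap_m:m+2\to m$ be obtained from the identity by placing a cup or a cap on
the right.

A $\calB$-module $M$ is a linear functor from $\calB$ to finite-dimensional
vector spaces, and $M(n)$ is its part of \emph{degree} $n$. Reflection of
diagrams defines a duality on modules. For a partition $\lambda$ of $m$ put
\[
\Delta(\lambda)(n)=\bigl(\Hom(m,n)/\langle\text{diagrams with a cap}\rangle
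\bigr)\otimes_{\kk\Sigma_m}D^\lambda .
\]
This module vanishes below degree $m$ and is generated by $D^\lambda$ in degree
$m$. If $M$ vanishes below degree $m$, then
$\Hom(\Delta(\lambda),M)=\Hom_{\Sigma_m}(D^\lambda,M(m))$. The vectors killed by
all morphisms to $m$ form the unique maximal submodule $J(\lambda)$ of
$\Delta(\lambda)$. Put $L(\lambda)=\Delta(\lambda)/J(\lambda)$. By looking at
the lowest non-zero degree, one sees that these are all the simple modules and
that they are self-dual. We have $L(\lambda)(n)=L_n(\lambda)$ if
$\lambda\in\Lambda_n$, and $L(\lambda)(n)=0$ otherwise.

Define an exact functor $R$ by $(RM)(n)=M(n+1)$. Here a diagram $\alpha$ acts
as $\alpha\otimes1$, that is, with a vertical strand added on the right. Thus
$(RL(\lambda))(n-1)=\res_nL_n(\lambda)$. The functor $R$ commutes with duality,
and it is adjoint to itself, with unit and counit given by the $\cup_n$ and
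$\cap_n$. Consequently
\[
\beta(\lambda,\mu)=\dim\Hom(L(\lambda),RL(\mu))
\]
is symmetric in $\lambda$ and $\mu$. By moving the last vertex from one row to
the other, any diagram $r\to n+1$ can be written as $(\alpha\otimes1)\cup_r$,
and any diagram $n+1\to r$ as $\cap_r(\alpha\otimes1)$.

\begin{lem}\label{finite}
Let $N=RL(\lambda)$, and let $n-|\lambda|$ be positive and even. Then $N$ is
generated by $N(n-1)$, every non-zero submodule of $N$ contains a simple
submodule, and $\soc(N(n-1))=(\soc N)(n-1)$.
\end{lem}

\begin{proof}
Let $m=|\lambda|$. By the factorisation above, $N$ is generated by
$\cup_mD^\lambda\subseteq N(m+1)$. The identity of the object $m+1$ factors
through $n-1$, as one sees by inserting zigzags in a strand. So $N(n-1)$
generates $N$. By self-duality, every non-zero submodule of $N$ is non-zero in
degree $n-1$. It follows that each simple $B_{n-1}(\delta)$-submodule of
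$N(n-1)$ generates a simple submodule of $N$. Conversely, a simple
$\calB$-module is simple or zero in each degree.
\end{proof}

\subsection{The radical in degree $m+2$.}\label{radical}
For $k<l$ let $e_{kl}$ be the diagram with a cap and a cup joining $k$ and $l$,
and all other strands vertical. Put
$C_n=\sum_{k<l\leq n}\bigl((k,l)-e_{kl}\bigr)$. For $k\leq n$ we have
$e_{k,n+1}\cup_n=(k,n+2)\cup_n$ and $e_{k,n+2}\cup_n=(k,n+1)\cup_n$. Hence
\begin{equation}\label{central}
C_{n+2}\cup_n=\cup_n(C_n+1-\delta).
\end{equation}
Since $C_n$ commutes with permutations, \eqref{central} and its reflection show
that $C_n$ is central in $B_n(\delta)$. It acts on $L_n(\lambda)$ as the sum of
the residues of $\lambda$ plus $\frac{n-|\lambda|}{2}(1-\delta)$. This
calculation goes back to \cite{N,DWH}.

Let $|\lambda|=m$. Define an operator $G$ on $F^2D^\lambda$ and two submodules
by
\[
G=x_1+x_2+\delta-1,\qquad U=(1+s)F^2D^\lambda,\qquad K(\lambda)=U\cap\ker G .
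\]
The $\Sigma_{m+2}$-modules $\Delta(\lambda)(m+2)$ and $U$ are both induced from
the module $D^\lambda$ for $\Sigma_m\times\Sigma_2$, with $\Sigma_2$ acting
trivially. We identify them by $g\cup_m\otimes\, v\mapsto(1+s)(g\otimes v)$.
The map $\pr:U\to FD^\lambda$ then kills the diagrams whose cup avoids the
vertex $m+2$. It maps the span of the other diagrams isomorphically onto
$FD^\lambda$, sending $g\cup_m\otimes\, v$ to $g\otimes v$ for
$g\in\Sigma_{m+1}$.

\begin{lem}\label{gram}
Under this identification, $J(\lambda)(m+2)=K(\lambda)$.
\end{lem}

\begin{proof}
A diagram $m+2\to m$ with a cup factors through a degree below $m$, so it acts
as zero. Thus a vector lies in $J(\lambda)(m+2)$ if and only if it is killed by
capping any two vertices $k<l$, that is, by every $e_{kl}$. The image of
$e_{kl}$ lies in the span of the diagrams with cup $\{k,l\}$, and these spans
are independent. So $J(\lambda)(m+2)$ is the kernel of $\sum e_{kl}$. This
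operator commutes with $\Sigma_{m+2}$, and by \eqref{central} it agrees with
$G$ on the generators $\cup_m\otimes\, v$.
\end{proof}

Let $t_i(\lambda)$ be the least $t\geq0$ such that $(x_1-i)^t$ kills the
projection of $K(\lambda)$ to the summand $FF_iD^\lambda$ of $F^2D^\lambda$.
Then $t_i(\lambda)\leq\varphi_i(\lambda)$. We say that an edge
$\lambda\edge{i}\mu$ \emph{survives} if $t_i(\lambda)<\varphi_i(\lambda)$.
Since $\iota\pi=y^{a-1}$, this is equivalent to $\Pi K(\lambda)=0$.

\begin{prop}\label{reduction}
We have $\beta(\lambda,\mu)=1$ if $\lambda$ and $\mu$ are joined by a surviving
edge of $\calK$, and $\beta(\lambda,\mu)=0$ otherwise.
\end{prop}

\begin{proof}
If $\beta(\lambda,\mu)\neq0$ then $L(\mu)(|\lambda|+1)\neq0$, and by symmetry
$L(\lambda)(|\mu|+1)\neq0$. So we may assume that $|\lambda|=m$ and
$|\mu|=m+1$. Then
\[
\Hom(\Delta(\lambda),RL(\mu))=\Hom_{\Sigma_m}(D^\lambda,ED^\mu).
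\]
By Theorem \ref{kleshchev} this is zero unless there is an edge
$\lambda\to\mu$. In that case it is spanned by the map $\phi$ extending
$v\mapsto\pi(1\otimes v)$. We must decide whether $\phi$ kills $J(\lambda)$.

Let $w\in J(\lambda)(n)$. The vector $\phi(w)\in L(\mu)(n+1)$ is zero if and
only if every diagram $n+1\to m+1$ kills it. Such a diagram has the form
$\cap_{m+1}(\alpha\otimes1)$ with $\alpha:n\to m+2$, and it sends $\phi(w)$ to
$\cap_{m+1}\phi(\alpha w)$. So, by Lemma \ref{gram}, $\phi$ kills $J(\lambda)$
if and only if $\cap_{m+1}\phi$ kills $K(\lambda)$. On $U$ we have
\begin{equation}\label{capphi}
\cap_{m+1}\circ\phi=\pi\circ\pr=\pr\circ\,\Pi .
\end{equation}
Indeed, if the cup of $g\cup_m$ avoids $m+2$, then the diagram
$\cap_{m+1}(g\cup_m\otimes\,1)$ is not a permutation, so it kills $D^\mu$. If
$g\in\Sigma_{m+1}$, this diagram equals $g$. The result follows because $\pr$
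kills no non-zero submodule.
\end{proof}

\section{The surviving edges}

We now show that the surviving edges are those of $\calK_\delta$. Fix an edge
$\lambda\edge{i}\mu$ of $\calK$, and put
\[
j=\ib,\qquad a=\varphi_i(\lambda)\geq1,\qquad t=t_i(\lambda).
\]
Let $V_{kl}=F_lF_kD^\lambda$ be the generalised $(k,l)$-eigenspace of
$(x_1,x_2)$, and put $V=V_{ij}+V_{ji}$. This is a simultaneous generalised
eigenspace of $x_1+x_2$ and $x_1x_2$. So $s$ preserves $V$ and also the sum of
the other $V_{kl}$. The operator $G$ is invertible on $V_{il}$ for $l\neq j$.
Hence $t$ is the least integer with $(x_1-i)^tA=0$, where
\[
A=\text{the projection of }K(\lambda)\cap V\text{ to }V_{ij}.
\]
There are three cases.

\noindent Case I: $j=i$.\\
Case II: $j\neq i$, and the parameters are not exceptional.\\
Case III: the parameters are exceptional, so that $j=i+1=i-1$.

\subsection{Equal residues.}

\begin{prop}\label{caseI}
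In Case I we have $t=a$ if $a$ is even, and $t=a-1$ if $a$ is odd.
\end{prop}

\begin{proof}
Put $y_k=x_k-i$, so that $G=y_1+y_2$ and $y_1^a=0$ on $V$. Let $U'=(1+s)V$ and
$H_r=\sum_{k=0}^ry_1^ky_2^{r-k}$. For $u\in U'$, equation \eqref{demazure}
gives
\[
0=(s-1)y_1^au=-(1+y_1-y_2)H_{a-1}u .
\]
Thus $U'$ is killed by $H_{a-1}$, and also by $H_a=y_1^a+y_2H_{a-1}$. If $a$ is
odd then $H_{a-1}\equiv y_1^{a-1}$ modulo $G$, so $t\leq a-1$. It remains to
prove the lower bounds, for which we may assume $a\geq2$.

The operator $(1+s)x_1-x_2(1+s)=x_1-x_2-1$ is invertible on $V$. So
$V=U'+x_2U'=U'+y_1U'$, since $x_1+x_2$ preserves $U'$. Therefore
$y_1^{a-1}U'=y_1^{a-1}V\cong F_iD^\mu$, with $y_2$ acting as $y$. As
$\varphi_i(\mu)=a-1$, we obtain
\[
y_1^{a-1}y_2^{a-2}U'\neq0 .
\]
Let $\ell$ be whichever of $a-1$ and $a$ is odd. Then $H_\ell=Gq$, where
\[
q=y_2^{\ell-1}+y_1^2y_2^{\ell-3}+\dots+y_1^{\ell-1}
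\]
is symmetric. Hence $qU'\subseteq A$. If $a$ is even, then
$y_1^{a-1}q=y_1^{a-1}y_2^{a-2}$ on $V$, so $t=a$. If $a$ is odd, then on $U'$
we have
\[
y_1^{a-2}q=y_1^{a-2}y_2^{a-1}=-y_1^{a-1}y_2^{a-2},
\]
where the second equality comes from $y_1^{a-2}H_{a-1}U'=0$. So $t\geq a-1$.
\end{proof}

\subsection{The intertwiner.}
From now until the end of Section 4 assume that $j\neq i$, and put
\[
b=\varphi_j(\lambda),\qquad b'=\varphi_j(\mu),\qquad c=[j=i+1]+[j=i-1].
\]
The operator $h=x_1-x_2$ is invertible on $V$. We use the usual intertwiner
$\tau=hs+1$, as in the passage to quiver Hecke algebras in \cite{BK}. From
\eqref{demazure} we get $\tau f=f^s\tau$ and $\tau^2=1-h^2$. So $\tau$ maps
each of $V_{ij}$ and $V_{ji}$ into the other. For $v\in V$,
\begin{equation}\label{fixed}
sv=v\quad\Longleftrightarrow\quad\tau v=(1+h)v .
\end{equation}
Define nilpotent operators $z_1,z_2$ on $V$ by
\[
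(z_1,z_2)=(x_1-i,\,x_2-j)\ \text{ on }V_{ij},\qquad
(z_1,z_2)=(x_2-i,\,x_1-j)\ \text{ on }V_{ji}.
\]
They commute with each other and with $\tau$. We have $G=z_1+z_2$, and $\tau^2$
is $(z_1-z_2)^c$ times a polynomial in $z_1,z_2$ with non-zero constant term.
Since $z_1^aV_{ij}=0$ and $z_2^bV_{ji}=0$, it follows that
\begin{equation}\label{relations}
\begin{aligned}
z_1^a=z_2^b&=0&&\text{on }\tau V,\\
z_1^a=z_2^b(z_1-z_2)^c&=0&&\text{on }V_{ij},\\
z_2^b=z_1^a(z_1-z_2)^c&=0&&\text{on }V_{ji}.
\end{aligned}
\end{equation}
Put $T=z_1^{a-1}V_{ij}$. Then $T\cong F_jD^\mu$, with $z_1$ acting as zero and
$z_2$ as $y$. In particular, $z_2^rT\neq0$ exactly when $r<b'$.

\begin{lem}\label{theta}
(i) If $b\geq1$, then $\theta=z_1^{a-1}z_2^{b-1}\tau$ is non-zero on each of
$V_{ji}$ and $V_{ij}$.

\noindent (ii) We have $b\leq b'\leq b+c$.

\noindent (iii) If $b'=b$, then $\tau$ is injective on $T$.
\end{lem}

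\begin{proof}
(i) By Lemma \ref{basic}(ii), the map $\Pi s(x_1-j)^{b-1}$ is non-zero on
$1\otimes F_jD^\lambda$, and hence on some $V_{jl}$. We must have $l=i$, since
otherwise $\Pi$ kills the $s$-stable space $V_{jl}+V_{lj}$. On $V_{ji}$ we have
$\Pi s=\Pi h^{-1}\tau$, and on $V_{ij}$ the maps $\Pi$ and $z_1^{a-1}$ have the
same kernel. So $\theta V_{ji}\neq0$. The same argument for the edge
$\lambda\edge{j}\tf_j\lambda$ gives $\theta V_{ij}\neq0$.

(ii) If $b\geq1$ then $0\neq\theta V_{ji}\subseteq z_2^{b-1}T$, so $b'\geq b$.
Also $z_2^{b+c}T=0$ by \eqref{relations}.

(iii) If $b=0$ then $T=0$. Otherwise $T$ has simple socle $z_2^{b-1}T$, whose
image under $\tau$ is $\theta V_{ij}\neq0$.
\end{proof}

\subsection{Distinct residues.}
In Case II we have $c\leq1$, and if $c=1$ then $p\neq2$.

\begin{prop}\label{caseII}
In Case II put $d=b'-[j=i-1]$. Then
\[
\min\{a,d\}\ \leq\ t\ \leq\ b+[j=i+1].
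\]
Moreover, $t<a$ if and only if $d<a$.
\end{prop}

\begin{proof}
Write $Z_{kl}=V_{kl}\cap\ker G$. If $j\neq i-1$, then $1+h$ is invertible on
$V_{ji}$. By \eqref{fixed} and $\tau^2=1-h^2$, the $s$-fixed vectors in $V$ are
then the vectors $v+(1+h)^{-1}\tau v$ with $v\in V_{ij}$. If $j=i-1$, the same
holds with $i$ and $j$ exchanged. On each of $V_{ij}$ and $V_{ji}$ the operator
$h$ is a polynomial in $z_1,z_2$. Therefore
\begin{equation}\label{A}
A=Z_{ij}\quad\text{if }j\neq i-1,\qquad\qquad
A=\tau Z_{ji}\quad\text{if }j=i-1 .
\end{equation}
On $A$ we have $z_2=-z_1$. So \eqref{relations} gives $2^cz_1^{b+c}A=0$ in the
first case and $z_1^bA=0$ in the second. This proves the upper bound.

For the lower bound put $r=\min\{a,d\}$, and assume $r\geq1$. Choose a space
$W$ and homogeneous polynomials $f,g$ according to the following table.
\[
\begin{array}{ll|ccc}
 & & W & f & g\\ \hline
j\neq i-1, & b'=b   & \tau V_{ji} & z_2^b          & z_1^r\\
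j\neq i-1, & b'=b+1 & V_{ij}      & z_2^b(z_2-z_1) & z_1^r\\
j=i-1,     & b'=b   & V_{ji}      & z_2^b          & z_1^r(z_2-z_1)\\
j=i-1,     & b'=b+1 & \tau V_{ij} & z_2^b          & z_1^r
\end{array}
\]
In each row $f$ and $g$ kill $z_1^{a-r}W$, by \eqref{relations}. Also
$\ell=\deg f$ is at least $\deg g$, and $G=z_1+z_2$ does not divide $g$. Hence
there are a scalar $\eta$ and a polynomial $q$ with
\[
f-\eta z_2^{\ell-\deg g}g=Gq .
\]
Since $z_1$ divides $g$, we have $q\equiv z_2^{\ell-1}$ modulo $z_1$. Put
$\omega=1$ in the first two rows and $\omega=\tau$ in the last two. By
\eqref{A}, the space $\omega qz_1^{a-r}W$ lies in $A$. Its image under
$z_1^{r-1}$ is $z_1^{a-1}z_2^{\ell-1}\omega W$. In the first and third rows
this is $\theta V_{ji}$, which is non-zero by Lemma \ref{theta}(i). In the
other two it is $z_2^bT$, which is non-zero as $b'=b+1$. Thus $t\geq r$.

It remains to show that $d<a$ implies $t<a$. If $b'=b+c$, then $d=b+[j=i+1]$
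and the upper bound suffices. Otherwise $c=1$ and $b'=b$. By Lemma
\ref{theta}(iii), it is then enough to show that $z_1^{a-1}\tau A=0$. Note that
$z_1^bZ_{ji}=z_2^bZ_{ji}=0$. If $j=i+1$, we have $\tau A\subseteq Z_{ji}$ and
$b=d\leq a-1$, as required. If $j=i-1$, we have
$\tau A=(z_1-z_2)Z_{ji}=z_1Z_{ji}$ and $b=d+1\leq a$, which again suffices.
\end{proof}

Since $\varphi_i(\mu)=a-1$, Propositions \ref{caseI} and \ref{caseII} show that
in Cases I and II the edge survives if and only if $\gamma_i(\mu)=0$.

\subsection{The exceptional case.}
Now let $p=2$ and $\delta=0$. Then $c=2$, $G=1+h$ and $\tau^2=G^2$. By
\eqref{fixed} we have $K(\lambda)\cap V=V\cap\ker G\cap\ker\tau$, and so
\[
A=V_{ij}\cap\ker G\cap\ker\tau .
\]
The first assertion of (ii) below is an analogue of one of Stembridge's local
conditions for simply-laced crystals \cite{St}.

\begin{lem}\label{slopes}
(i) The edge $\lambda\edge{i}\mu$ survives if it has slope $0$, and does not
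survive if it has slope $2$.

\noindent
(ii) Suppose that there is an edge $\mu\edge{j}\nu$, with surjection
$\pi':FD^\mu\to D^\nu$. If $\lambda\to\mu$ has slope $0$, then $\mu\to\nu$ has
slope $2$. If $\lambda\to\mu$ has positive slope, then $\pi'\Pi s=\pi'\Pi$.
\end{lem}

\begin{proof}
(i) If $b'=b$, then $z_1^{a-1}A\subseteq T\cap\ker\tau=0$ by Lemma
\ref{theta}(iii). In general, \eqref{relations} shows that
$Gz_2^bV_{ij}\subseteq A$. So $z_1^{a-1}A$ contains $z_2^{b+1}T$, which is
non-zero if $b'=b+2$.

(ii) Here $b'\geq1$. Suppose that $b'=b$. Then $\theta V_{ji}$ is a non-zero
submodule of $z_2^{b-1}T\cong D^\nu$. Lemma \ref{theta}(iii) and
$\tau^2=z_1^2+z_2^2$ give
\[
D^\nu\cong\tau\theta V_{ji}=z_1^{a+1}z_2^{b-1}V_{ji}.
\]
But $z_2^{b-1}V_{ji}\cong F_iD^\kappa$ for $\kappa=\tf_j\lambda$, with $z_1$
acting as $y$. Hence $\nu=\tf_i\kappa$ and $\varphi_i(\kappa)\geq a+2$. So
$\varphi_i(\nu)\geq a+1=\varphi_i(\mu)+2$, and the slope is $2$.

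Suppose that $b'>b$. The submodule $\Pi\tau V$ of $F_jD^\mu$ is killed by
$y^b$. It is therefore proper, and $\pi'\Pi\tau=0$ on $V$. Since
$\pi'\Pi h=(i-j)\pi'\Pi=\pi'\Pi$, we get
$\pi'\Pi s=\pi'\Pi(\tau-1)=\pi'\Pi$ on $V$. Both sides vanish on the other
$V_{kl}$.
\end{proof}

To treat edges of slope $1$ we compare consecutive edges.

\begin{lem}\label{chain}
Let $\lambda_0\edge{i}\lambda_1\edge{j}\lambda_2$ be edges of $\calK$, the
first of which does not survive.

\noindent (i) The second edge survives.

\noindent
(ii) Suppose that there is a third edge $\lambda_2\edge{i}\lambda_3$, and that
the second and third edges have positive slope. Then the third edge does not
survive.
\end{lem}

\begin{proof}
(i) Use the notation above for the first edge, and let $m=|\lambda_0|$. Let
$\phi:\Delta(\lambda_0)\to RL(\lambda_1)$ be as in the proof of Proposition
\ref{reduction}. Put $K'=K(\lambda_0)\cap V$. Then $\Pi K'\neq0$, so
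$\phi(K')\neq0$ by \eqref{capphi}. By Lemma \ref{gram}, the submodule of
$RL(\lambda_1)$ generated by $\phi(K')$ vanishes below degree $m+2$ and equals
$\phi(K')$ in that degree. By Lemma \ref{finite} it contains a simple module
$L(\nu)$. Proposition \ref{reduction} gives a surviving edge
$\lambda_1\to\nu$, and $D^\nu$ is a composition factor of $V$. Comparing the
eigenvalues of the sum of all transpositions, we see that the box added to
$\lambda_1$ has residue $j$. Hence $\nu=\lambda_2$.

(ii) We will construct vectors in $K(\lambda_2)$ from vectors in
$K(\lambda_0)$. Write $D_r=D^{\lambda_r}$, and let $\pi_r$ and $\iota_r$ be the
maps attached to the $r$-th edge. The non-zero submodule
$F(\pi_1)K(\lambda_0)$ of $F_jD_1$ contains the socle $\iota_2D_2$. Let $Y$ be
the inverse image of this socle in $K(\lambda_0)$. Then
$F(\pi_1)|_Y=\iota_2\zeta$ for a surjection $\zeta:Y\to D_2$. Put
\[
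P=F^2(\pi_2F(\pi_1)):F^4D_0\to F^2D_2,\qquad Q=F^2(\zeta):F^2Y\to F^2D_2 .
\]
The map $Q$ is surjective. Naturality gives $Ps_3=sP$ and $Qs_3=sQ$. The first
edge has positive slope by Lemma \ref{slopes}(i), so $Ps_1=P$ by Lemma
\ref{slopes}(ii). On the $s_3$-stable submodule $F^2Y$ of $F^4D_0$ we have
$s_1=1$ and $x_1+x_2+1=0$.

Choose a polynomial $\rho$ such that
\[
F(\pi_2)\,s\,F(\iota_2)=\rho(x)\quad\text{on }FD_2 .
\]
Moving $s_2$ past $F^3(\pi_1)$, we obtain
\begin{equation}\label{Ps2}
Ps_2=\rho(x_1)Q\quad\text{on }F^2Y .
\end{equation}
Let $w=s_2s_1s_3s_2$. Then $s_3w=ws_1$, and repeated use of \eqref{hecke} gives
\[
(x_3+x_4)w=w(x_1+x_2)+s_2s_1s_2+s_1s_3s_2+s_2s_1s_3+s_2s_3s_2 .
\]
Apply $P$ and restrict to $F^2Y$. By the braid relations, the last four terms
become $Ps_2$, $sPs_2$, $Ps_2s_3$ and $sPs_2s_3$. Write $\partial\rho$ for the
symmetric polynomial $\partial(\rho(x_1))$. Using \eqref{Ps2},
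\eqref{demazure} and $p=2$, we find on $F^2Y$ that
\begin{align*}
GPw&=(1+s)\rho(x_1)(1+s)Q\\
&=\bigl(\rho(x_1)+\rho(x_2)+\partial\rho\bigr)(1+s)Q
\;=\;G\,\partial\rho\,(1+s)Q .
\end{align*}
Also $sPw=Pws_1=Pw$ on $F^2Y$. Therefore
\[
\Theta=Pw+\partial\rho\,(1+s)Q\quad\text{maps $F^2Y$ into }K(\lambda_2).
\]

It remains to show that $\Pi_3\Theta\neq0$, where $\Pi_3=F(\pi_3)$. The second
edge has positive slope, so $\Pi_3Ps_2=\Pi_3P$ by Lemma \ref{slopes}(ii). Thus
on $F^2Y$ we have $\Pi_3Pw=\Pi_3Ps_3s_2=\Pi_3s\rho(x_1)Q$. By \eqref{demazure},
\[
\Pi_3\Theta=\Pi_3\bigl(\rho(x_2)+\partial\rho\bigr)sQ=\xi(x)\Pi_3sQ,
\qquad\text{where}\quad \xi(u)=\rho(u)+\frac{\rho(u)-\rho(i)}{u-i}.
\]
The map $\Pi_3sQ$ is surjective. So it is enough to show that
\begin{equation}\label{xi}
(x-i)\xi(x)=(x-j)\rho(x)-\rho(i)
\end{equation}
is non-zero on $F_jD_3$. The third edge has positive slope, which means that
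$\varphi_j(\lambda_3)>\varphi_j(\lambda_2)$. In particular $F_jD_3\neq0$. If
$\rho(i)\neq0$, then \eqref{xi} is invertible on $F_jD_3$ and we are done.

Suppose that $\rho(i)=0$. On $F_iF_jD_1$ we have $s=h^{-1}(\tau-1)$, and
$F(\pi_2)$ kills the image of $h^{-1}\tau$. So on the non-zero module $F_iD_2$,
the operator $\rho(x)$ is $(x-j)^{-1}$ times the scalar $\pi_2\iota_2$. Being
nilpotent there, it is zero there. But $\rho(x)$ is non-zero on $FD_2$ by Lemma
\ref{basic}(ii), so it is non-zero on $F_jD_2$. Hence $\rho$ vanishes at $j$ to
order less than $\varphi_j(\lambda_2)$. It follows that \eqref{xi} vanishes at
$j$ to order less than $\varphi_j(\lambda_3)$, so it is non-zero on $F_jD_3$.
\end{proof}

\begin{prop}\label{caseIII}
In Case III, an edge survives if and only if it belongs to $\calK_0$.
\end{prop}

\begin{proof}
By Lemma \ref{slopes}(i), it suffices to show that an edge of slope $1$
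survives if and only if its predecessor does not. We use induction on the size
of the partitions. If the predecessor does not survive, apply Lemma
\ref{chain}(i). Suppose that it survives. By Lemma \ref{slopes} its slope is
neither $2$ nor $0$, so it is $1$. By induction its own predecessor does not
survive, and Lemma \ref{chain}(ii) applies.
\end{proof}

\section{Restriction of simple modules}

If $|\lambda|=n$, then $\res_nL_n(\lambda)=ED^\lambda$ is covered by Theorem
\ref{kleshchev}(i). Throughout this section we therefore take
$\lambda\in\Lambda_n$ with $|\lambda|<n$. The field $\kk$ and the parameter
$\delta$ are arbitrary.

\subsection{The head and the socle.}

\begin{thm}\label{main}
We have
\[
\soc\res_nL_n(\lambda)\;\cong\;\hd\res_nL_n(\lambda)\;\cong\;
\bigoplus_\mu L_{n-1}(\mu),
\]
where $\mu$ runs over the vertices adjacent to $\lambda$ in $\calK_\delta$.
\end{thm}

\begin{proof}
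By Propositions \ref{caseI}, \ref{caseII} and \ref{caseIII}, the surviving
edges are those of $\calK_\delta$. Proposition \ref{reduction} gives
$\soc RL(\lambda)\cong\bigoplus_\mu L(\mu)$, and Lemma \ref{finite} gives the
socle in degree $n-1$. Each $\mu$ lies in $\Lambda_{n-1}$, because $\emptyset$
is an isolated vertex when $\delta=0$. The statement about the head follows by
self-duality.
\end{proof}

The Jucys--Murphy element $C_n-C_{n-1}$ commutes with $B_{n-1}(\delta)$. Let
$\res_n^iL_n(\lambda)$ be its generalised $i$-eigenspace on $L_n(\lambda)$.
This is a self-dual summand of $\res_nL_n(\lambda)$, and a sum of block
components.

\begin{cor}\label{summands}
Suppose that $\ib\neq i\pm1$ (so the parameters are not exceptional). If
$\varepsilon_i(\lambda)=\gamma_i(\lambda)=0$, then $\res_n^iL_n(\lambda)=0$.
Otherwise this module has simple head and socle. They are isomorphic to
$L_{n-1}(\tf_\ib\lambda)$ if $\gamma_i(\lambda)>0$, and to
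$L_{n-1}(\te_i\lambda)$ if $\gamma_i(\lambda)=0$.
\end{cor}

\begin{proof}
By the eigenvalues in Section \ref{radical}, the only vertices which can
contribute to this summand are $\te_i\lambda$ and $\tf_\ib\lambda$. The first
exists and is adjacent to $\lambda$ in $\calK_\delta$ exactly when
$\varepsilon_i(\lambda)>0$ and $\gamma_i(\lambda)=0$. The second does so
exactly when $\gamma_i(\lambda)>0$. This is clear if $\ib=i$. If $\ib\neq i$,
it follows from $\varphi_i(\tf_\ib\lambda)=\varphi_i(\lambda)$, which is Lemma
\ref{theta}(ii) with $c=0$.
\end{proof}

\begin{rem}
Some hypothesis on $i$ is needed. For $\kk=\CC$ and $\delta=2$, the socle of
$\res_3^0L_3((1))$ is $L_2(\emptyset)\oplus L_2((1^2))$.
\end{rem}

\subsection{Semisimple restrictions.}

\begin{thm}\label{semisimple}
(i) Outside the exceptional case, $\res_nL_n(\lambda)$ is semisimple if and
only if
\[
\varepsilon_i(\lambda)+\gamma_i(\lambda)\leq1\quad\text{for all }i\in\kk .
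\]
(ii) In the exceptional case, $\res_nL_n(\lambda)$ is semisimple if and only if
$\varepsilon_0(\lambda),\varepsilon_1(\lambda)\leq1$ and every edge
$\kappa\to\lambda$ of $\calK$ belongs to $\calK_0$.
\end{thm}

\begin{proof}
Put $m=|\lambda|$ and $N=RL(\lambda)$. By Lemma \ref{finite}, the restriction
is semisimple if and only if $N$ is. We first show that this happens if and
only if both of the following hold.
\begin{itemize}
\item[(a)] We have $\varepsilon_i(\lambda)\leq1$ for all $i$, and every edge
$\kappa\to\lambda$ survives.
\item[(b)] We have $\varphi_i(\lambda)-t_i(\lambda)\leq1$ for all $i$.
\end{itemize}
Let $N_0$ be the submodule generated by $N(m-1)=ED^\lambda$, with $N_0=0$ if
$m=0$. In $N(m+1)=U/K(\lambda)$, the subspace $N_0(m+1)$ is spanned by the
diagrams whose cup avoids $m+2$. So
$(N/N_0)(m+1)\cong FD^\lambda/\pr K(\lambda)$. Recall that $\pr$ is natural and
kills no non-zero submodule. Hence $y$ has nilpotency order $t_i(\lambda)$ on
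the component of $\pr K(\lambda)$ in $F_iD^\lambda$. For
$\varphi_i(\lambda)>0$, Lemma \ref{basic}(i) now gives
\begin{equation}\label{mult}
[(N/N_0)(m+1):D^{\tf_i\lambda}]=\varphi_i(\lambda)-t_i(\lambda).
\end{equation}

Suppose that $N$ is semisimple. By Proposition \ref{reduction} it is the sum of
the $L(\nu)$ with $\nu$ adjacent to $\lambda$ in $\calK_\delta$, each taken
once. Then (a) follows from Theorem \ref{kleshchev}(i) in degree $m-1$, and (b)
follows from \eqref{mult}.

Conversely, assume (a) and (b). By (a), $\soc N$ contains $N(m-1)$, so $N_0$ is
a sum of modules $L(\kappa)$ with $|\kappa|=m-1$. By self-duality there is a
submodule $N_1$ with $N/N_1\cong\soc N$, and $N_1(m-1)=0$ by comparing
dimensions. If $N_1\neq0$, it contains a simple module $L(\nu)$, necessarily
with $\nu=\tf_i\lambda$ for some $i$. Then $L(\nu)$ occurs in both $N_1$ and
$N/N_1$, but not in $N_0$. So it occurs twice in $N/N_0$, contrary to (b) and
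\eqref{mult}. Thus $N$ is semisimple.

(i) For every $i\in\kk$ and $j=\ib$ we claim that
\begin{equation}\label{bounds}
\gamma_j(\lambda)\ \leq\ \varphi_i(\lambda)-t_i(\lambda)\ \leq\
\gamma_j(\lambda)+\varepsilon_j(\lambda).
\end{equation}
This is trivial if $\varphi_i(\lambda)=0$, and follows from Proposition
\ref{caseI} if $j=i$. Otherwise use the notation of Proposition \ref{caseII}.
We have $\gamma_j(\lambda)=\max\{0,\,a-b-[j=i+1]\}$, while \eqref{weight} gives
$d\geq b+[j=i+1]-\varepsilon_j(\lambda)$. So the two bounds on $t$ in that
proposition yield \eqref{bounds}.

Condition (a) says that, for each $j$, either $\varepsilon_j(\lambda)=0$, or
$\varepsilon_j(\lambda)=1$ and $\gamma_j(\lambda)=0$. By \eqref{bounds},
conditions (a) and (b) together are therefore equivalent to
$\varepsilon_j(\lambda)+\gamma_j(\lambda)\leq1$ for all $j$.

(ii) We must show that (a) implies (b). By (a) and \eqref{weight}, every edge
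$\lambda\to\mu$ either has slope $2$, or has slope $1$ and a surviving
predecessor. So no such edge survives, and $t_i(\lambda)=\varphi_i(\lambda)$
for all $i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J.~Brundan, \emph{Representations of the oriented skein category},
arXiv:1712.08953.

\bibitem{BK} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke
algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009),
451--484.

\bibitem{BSW} J.~Brundan, A.~Savage and B.~Webster, \emph{Brauer and iquantum
categorification}, arXiv:2610.25922.

\bibitem{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for
symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math.
\textbf{167} (2008), 245--298.

\bibitem{DM} M.~De Visscher and P.~P.~Martin, \emph{On Brauer algebra simple
modules over the complex field}, arXiv:1205.6980.

\bibitem{DWH} W.~F.~Doran, D.~B.~Wales and P.~J.~Hanlon, \emph{On the
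semisimplicity of the Brauer centralizer algebras}, J. Algebra \textbf{211}
(1999), 647--685.

\bibitem{GRS} M.~Gao, H.~Rui and L.~Song, \emph{Affine and cyclotomic Brauer
categorification via $\imath$-Kac--Moody $2$-categories: the half-integral type
AIII case}, arXiv:2609.07018.

\bibitem{GRSW} M.~Gao, H.~Rui, L.~Song and J.~Wu, \emph{Affine and cyclotomic
Brauer categorification via $\imath$-Kac--Moody $2$-categories: the integral
type AIII case}, arXiv:2610.32589.

\bibitem{GL} J.~J.~Graham and G.~I.~Lehrer, \emph{Cellular algebras}, Invent.
Math. \textbf{123} (1996), 1--34.

\bibitem{K} A.~Kleshchev, \emph{Linear and projective representations of
symmetric groups}, Cambridge University Press, 2005.

\bibitem{LW} I.~Losev and B.~Webster, \emph{On uniqueness of tensor products of
irreducible categorifications}, Selecta Math. \textbf{21} (2015), 345--377.

\bibitem{M} P.~P.~Martin, \emph{The decomposition matrices of the Brauer
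algebra over the complex field}, Trans. Amer. Math. Soc. \textbf{367} (2015),
1797--1825.

\bibitem{N} M.~Nazarov, \emph{Young's orthogonal form for Brauer's centralizer
algebra}, J. Algebra \textbf{182} (1996), 664--693.

\bibitem{RS} H.~Rui and L.~Song, \emph{Representations of Brauer category and
categorification}, arXiv:2307.10238.

\bibitem{SS} S.~V.~Sam and A.~Snowden, \emph{The representation theory of
Brauer categories I: triangular categories}, arXiv:2006.04328.

\bibitem{St} J.~R.~Stembridge, \emph{A local characterization of simply-laced
crystals}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4807--4823.

\bibitem{W} H.~Watanabe, \emph{Crystal bases of modified $\imath$quantum groups
of certain quasi-split types}, arXiv:2110.07177.

\end{thebibliography}

\end{document}
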